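\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Alt}{\mathrm{Alt}}
\newtheorem*{ttt}{Theorem}
\newtheorem{mcor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{tab}{Table}

\begin{document}

\begin{center}
{\bf\Large Recognition of a finite simple group\\[1mm] by the number of its elements of one prime order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every sufficiently large finite nonabelian simple group $S$ is determined among all finite groups by two integers: its order and the number of its elements of order $r$, for one explicit prime $r$. The exceptions are the pairs $B_n(q)$, $C_n(q)$ and the groups $A_1(p)$ with $p$ a Mersenne prime, and they disappear if the number of involutions is also given. The main step does not use the order of the group. The order of a Sylow $r$-subgroup and the number of elements of order $r$ already force these elements to generate a quasisimple cover of $S$, up to three explicit families of pairs.
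\end{abstract}

Let $G$ be a finite group and $r$ a prime. We write $\pi(G)$ for the set of primes dividing $|G|$, $|G|_r$ for the order of a Sylow $r$-subgroup, and $i_r(G)$ for the number of elements of order $r$. The \emph{spectrum} of $G$ is the set of its element orders, and the \emph{order type} records the number of elements of each order. The \emph{prime graph} of $G$ joins two distinct primes if their product lies in the spectrum.

Vasil'ev and Vdovin described the prime graphs of the simple groups and their largest cocliques \cite{VV05,VV11}. The purpose of this description is recognition: a large coclique singles out a nonabelian composition factor, which is then identified from further arithmetic data. It was used to finish the proof that a simple group is determined by its order and spectrum \cite{VGM}. The problem of recognizing simple groups by the spectrum alone has recently been solved as well \cite{GSV}.

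This leaves the question of how little information is enough; see \cite{Shi,Vas}. Recognition by order and prime graph is studied in \cite{Kov}. The order together with a fixed number of the largest element orders does not suffice \cite{LSY}. Moret\'o \cite{Mor} conjectured that a simple group $S$ is determined by $|S|$ and $i_r(S)$, where $r$ is the largest prime in $\pi(S)$. He also conjectured that a group generated by exactly $i_r(S)$ elements of order $r$, and having no others, is a central extension of $S$, unless $S=A_1(p)$ with $p$ a Mersenne prime. He settled the cases $\Alt_p$ and $A_1(p)$. Both conjectures have counterexamples \cite{Shi18,LS}, although the first holds for the sporadic groups and for $\Alt_n$ with $n\ne8,10$ \cite{LS}.

The goal of this paper is to show that, for a different choice of $r$, statements of both kinds hold for all large simple groups. Call two simple groups \emph{twins} if they form one of the pairs
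\[
\{B_n(q),\,C_n(q)\},\ n\ge3,\ q\text{ odd};\qquad
\{A_{n-1}(q^2),\,{}^2D_n(q)\},\ n\ge3;\qquad
\{C_2(q^3),\,{}^3D_4(q)\}.
\]
Here and below ${}^2A_3(q)$ is regarded as ${}^2D_3(q)$.

\begin{ttt}
There is an absolute constant $n_0$ with the following property. Let $S$ be a finite nonabelian simple group with $|S|>n_0$, other than $A_1(p)$ with $p$ a Mersenne prime.
\begin{itemize}
\item[{\em 1.}] There is an odd prime $r\in\pi(S)$ such that, in every finite group $G$ with $|G|_r=|S|_r$ and $i_r(G)=i_r(S)$, the elements of order $r$ generate a quasisimple group whose central quotient is $S$ or the twin of $S$.
\item[{\em 2.}] There is an odd prime $r\in\pi(S)$ such that every finite group $G$ with $|G|=|S|$ and $i_r(G)=i_r(S)$ is isomorphic to $S$, unless $\{G,S\}=\{B_n(q),C_n(q)\}$.
\end{itemize}
\end{ttt}

\begin{mcor}\label{three}
Every nonabelian simple group $S$ with $|S|>n_0$ is determined among all finite groups by $|S|$, $i_2(S)$ and $i_r(S)$ for one odd prime $r$.
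\end{mcor}

In general the order type does not determine the composition factors. Piwek \cite{Piw} showed that it does not even detect solvability, which answered a question of Thompson. Thompson had observed that an almost simple group $A_2(4).2$ has the order type of $2^4{:}\Alt_7$; see \cite{Vas}. The next result limits such examples.

\begin{mcor}\label{related}
Let $S$ be as in the Theorem. Let $H$ have a quasisimple normal subgroup $H_0$ with $H_0/Z(H_0)\simeq S$ and $C_H(H_0)\le H_0$. Then every finite group with the order type of $H$ has a quasisimple normal subgroup whose central quotient is $S$ or the twin of $S$.
\end{mcor}

For $\Alt_n$ and $A_1(p)$ we take the largest prime divisor of the order. For the remaining groups of Lie type, the prime in item~1 is a Zsigmondy prime for the largest possible exponent, chosen to have the largest Sylow subgroup. Its neighbours in the prime graph come from a single maximal torus, so one vertex and one count take the place of a coclique. Twins have the same data at this prime. We do not compute $n_0$, and so finitely many simple groups are not covered.

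The proof uses the classification of finite simple groups. It starts from a congruence of Herzog \cite{Her} and a version of M.~Hall's factorization of Sylow numbers \cite{Hall}. The identification of the simple factor adapts the method by which Artin \cite{Art} and Kimmerle, Lyons, Sandling and Teague \cite{KLST} compared the orders of simple groups.

Throughout, $C$ denotes a positive absolute constant, which may change from one occurrence to the next. A number is \emph{large} if it exceeds a suitable absolute constant, and a group is large if its order is. A term $o(1)$ tends to zero as the order of the group in question grows.

\section{Preliminary results for groups of Lie type}

We mostly follow the notation of \cite{VV11}. Thus $a_s$ is the $s$-part of $a$, and $a_{s'}=a/a_s$. For an odd prime $s$ not dividing $q$, $e(s,q)$ is the order of $q$ modulo $s$. For odd $q$, $e(2,q)$ is $1$ if $q\equiv1\pmod4$ and is $2$ otherwise. The set of primes $s$ with $e(s,q)=e$ is $R_e(q)$. For $e\ge3$, $k_e(q)$ is the largest divisor of $q^e-1$ composed of primes in $R_e(q)$. We write $\Phi_e$ for the cyclotomic polynomial and $\varphi$ for Euler's function. For $e\ge3$, the quotient $\Phi_e(q)/k_e(q)$ is $1$ or the largest prime divisor of $e$ \cite{Roi}. Also $q^{\varphi(e)}/4<\Phi_e(q)<4q^{\varphi(e)}$.

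\begin{lem}\label{zs}
Let $p$ be a prime, $e\ge3$, and let $p^e$ be large. Then $k_e(p)>4e$, and the largest prime power $x$ dividing $k_e(p)$ satisfies
$x\log x\ge\frac12e\varphi(e)\log p$. In particular, $x$ is large.
\end{lem}

\begin{proof}
We have $k_e(p)\ge p^{\varphi(e)}/(4e)\ge p^{\varphi(e)/2}>4e$. The prime divisors of $k_e(p)$ are congruent to $1$ modulo $e$ and do not exceed $x$. Hence $\log k_e(p)\le(x/e)\log x$.
\end{proof}

Let $X$ be a simple group of Lie type over a field of order $u=v^g$, with $v$ prime, and let $\widehat X$ be its universal version. Let $l$ be the rank of the corresponding algebraic group, divided by $2$ for Suzuki and Ree groups. The order of $\widehat X$ is $u^N$ times a product of factors $\Phi_i(u)$. Denote the largest and second largest indices $i$ by $h$ and $h'$. The factor $\Phi_h$ occurs once. Put
\[
\alpha(X)=hg,\qquad \beta(X)=h'g,\qquad m(X)=2N/h,
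\]
so that $|X|_v=v^{m\alpha/2}$. Table~\ref{T} lists these parameters. The columns $\tau$ and $w$ are explained in the proof of Lemma~\ref{nu}.

\begin{tab}\label{T}{\bfseries Parameters of simple groups of Lie type}
\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|c|c|c|}\hline
$X$&$N$&$h$&$h'$&$\tau$&$w$&$m$&$\frac{h}{h-h'}$\\\hline
$A_{n-1}$, $n\ge2$&$\binom n2$&$n$&$n-1$&$(u^n-1)/(u-1)$&$n$&$n-1$&$m+1$\\
${}^2A_{n-1}$, $n\ge3$ odd&$\binom n2$&$2n$&$2n-4$&$(u^n+1)/(u+1)$&$n$&$\frac{n-1}2$&$m+\frac12$\\
${}^2A_{n-1}$, $n\ge6$ even&$\binom n2$&$2n-2$&$2n-6$&$u^{n-1}+1$&$n-1$&$\frac n2$&$m-\frac12$\\
$B_n$, $C_n$, $n\ge2$&$n^2$&$2n$&$2n-2$&$u^n+1$&$2n$&$n$&$m$\\
$D_n$, $n\ge4$&$n^2-n$&$2n-2$&$2n-4$&$(u^{n-1}+1)(u+1)$&$2n-2$&$n$&$m-1$\\
${}^2D_n$, $n\ge3$&$n^2-n$&$2n$&$2n-2$&$u^n+1$&$n$&$n-1$&$m+1$\\\hline
$G_2$&6&6&3&$\Phi_6(u)$&6&2&2\\
${}^3D_4$&12&12&6&$\Phi_{12}(u)$&4&2&2\\
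$F_4$&24&12&8&$\Phi_{12}(u)$&12&4&3\\
$E_6$&36&12&9&$\Phi_3(u)\Phi_{12}(u)$&12&6&4\\
${}^2E_6$&36&18&12&$\Phi_{18}(u)$&9&4&3\\
$E_7$&63&18&14&$\Phi_2(u)\Phi_{18}(u)$&18&7&$9/2$\\
$E_8$&120&30&24&$\Phi_{30}(u)$&30&8&5\\\hline
${}^2B_2$&2&4&1&$u\pm\sqrt{2u}+1$&4&1&$4/3$\\
${}^2G_2$&3&6&2&$u\pm\sqrt{3u}+1$&6&1&$3/2$\\
${}^2F_4$&12&12&6&$u^2+u+1\pm\sqrt{2u}\,(u+1)$&12&2&2\\\hline
\end{tabular}
\end{center}
\end{tab}

We use the following facts from the table without further mention. The number $m$ is an integer, $m\le l\le h\le6l$, $N\ge l^2/2$, and $h'\ge h/4$. Every $s\in\pi(X)\setminus\{v\}$ has $e(s,v)\le\alpha$. If $m\ge2$, then $\beta\ge\alpha/2$, so either $e(s,v)=\alpha$ or $e(s,v)\le\beta$. The order formulas also give
\begin{equation}\label{syl}
|X|_s\le(Cu)^l\quad\text{for all primes }s\ne v.
\end{equation}

Once a prime $r$ is fixed, $\nu(Y)$ denotes the number of subgroups of order $r$ in a group $Y$. Thus $i_r(Y)=(r-1)\nu(Y)$.

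\begin{lem}\label{nu}
Let $X$ be large. Suppose that $r\ne v$ and that a Sylow $r$-subgroup of $X$ is cyclic of order $x>1$. Write $\nu=\nu(X)$.
\begin{itemize}
\item[{\em (a)}] We have $x\le4u^l$ and $\nu=u^{N'}P/w$, where $N',P,w$ are positive integers with $(P,v)=1$, $w\le h$ and $C^{-1}\le P/u^{N'}\le C$. If $X=A_1(u)$, then $\nu=u(u\pm1)/2$, where $r$ divides $u\mp1$. Otherwise $N'\ge\max\{l+1,\,l^2/C\}$.
\item[{\em (b)}] The ratio $\nu_v/\nu_{v'}$ and its inverse are at most $C\log\nu$. In particular, $\nu_v\ge\nu^{1/2-o(1)}$.
\item[{\em (c)}] There is an absolute $\varepsilon>0$ such that, if $X\ne A_1(u)$, then $\nu_s\le\nu^{1/2-\varepsilon}$ for all primes $s\ne v$.
\item[{\em (d)}] If $e(r,u)=h$, then $N'=N$ and $P=|\widehat X|_{v'}/\tau$, with $\tau$ and $w$ as in Table~{\em\ref{T}}. If moreover $\beta\ge3$, then some prime in $R_\beta(v)$ divides $\nu$.
\item[{\em (e)}] If $\alpha\ge3$ and some prime in $R_\alpha(v)$ does not divide $\nu$, then $e(r,u)=h$.
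\end{itemize}
\end{lem}

\begin{proof}
Put $i=e(r,u)$. We recall the standard description of cyclic Sylow subgroups and their normalizers (\cite[\S\S4.8, 4.10]{GLS}, \cite{BM}). The prime $r$ is odd and does not divide $|Z(\widehat X)|$. The factor $\Phi_i(u)$ occurs exactly once in $|\widehat X|$, and $r$ divides no other factor. For a subgroup $\Omega$ of order $r$, the centralizer $L=C_{\widehat X}(\Omega)$ is the group of fixed points of a proper Levi subgroup, and $w=|N_{\widehat X}(\Omega):L|$ is at most $h$. If $i=h$, then $L$ is a maximal torus of order $\tau$, and $w$ is as in the table. In Suzuki and Ree groups $L$ is always a torus. In classical groups, the fixed space of $\Omega$ on the natural module has at most half the dimension.

(a) The number $x$ divides $\Phi_i(u)$, and in Suzuki and Ree groups it divides the order of a maximal torus. So $x\le4u^l$. Write $|\widehat X:L|=u^{N'}P$ with $(P,v)=1$. The order formulas for $\widehat X$ and $L$ give the bounds on $P$, and the bound on the fixed space gives $N'\ge l^2/C$. For Suzuki and Ree groups $N'=N>l$. In the other cases $N'$ is the number of positive roots outside the Levi subgroup. It exceeds $l$ unless the two root systems are $A_l$ and $A_{l-1}$. In that case $\Phi_i$ occurs $l$ times, so $l=1$.

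(b) This follows from (a), since $w\le6l\le C\log\nu$.

(c) Compare \eqref{syl} with $\nu\ge u^{2N'}/(Cl)$. If $l$ is large, use $N'\ge l^2/C$. If $l$ is bounded, then $u$ is large, and we use $N'\ge l+1$.

(d) The first assertion was recalled above. By the table, $\Phi_{h'}(u)$ divides $P$, and hence so does $k_\beta(v)$. By Lemma~\ref{zs}, $k_\beta(v)>4\beta\ge w$.

(e) Let $s\in R_\alpha(v)$ not divide $\nu$. Then a Sylow $s$-subgroup normalizes $\Omega$. It centralizes $\Omega$, because $s>\alpha\ge w$. The centralizer of an element of order $s$ is a torus of order $\tau$, so $r$ divides $\tau$. Every cyclotomic factor of $\tau$ other than $\Phi_h$ occurs at least twice in $|\widehat X|$. Hence $i=h$.
\end{proof}

\section{Groups with a cyclic Sylow subgroup}

In this section $r$ is an odd prime. If a Sylow $r$-subgroup $R$ of a group $Y$ is cyclic of order $x>1$, then
\begin{equation}\label{cong}
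\nu(Y)\equiv1\pmod x.
\end{equation}
Indeed, $R$ acts semiregularly on the subgroups of order $r$ that it does not contain, since otherwise $Y$ would have a noncyclic subgroup of order $r^2$.

\begin{lem}\label{cyc}
Let $S$ have a nontrivial cyclic Sylow $r$-subgroup. If $|G|_r=|S|_r$ and $i_r(G)=i_r(S)$, then a Sylow $r$-subgroup of $G$ is cyclic.
\end{lem}

\begin{proof}
We may assume that $r^2$ divides $|S|$. Then $i_r(S)\equiv r-1\pmod{r^2}$ by \eqref{cong}. By \cite{Her}, a group with a noncyclic Sylow $r$-subgroup, $r$ odd, has $i_r\equiv-1\pmod{r^2}$.
\end{proof}

Now let $G$ have a cyclic Sylow $r$-subgroup $R$ of order $x>1$, and let $\Omega\le R$ have order $r$. Put
\[
E=\langle\Omega^G\rangle,\qquad K=O_{r'}(E),\qquad T=E/K,\qquad c=|K:C_K(\Omega)|.
\]
All subgroups of order $r$ in $G$ are conjugate, so $E$ is generated by the elements of order $r$. The following lemma is a form of the factorization in \cite{Hall}.

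\begin{lem}\label{str}
The group $T$ is simple, $\nu(G)=\nu(T)\,c$, and $c_s\equiv1\pmod x$ for every prime $s$. If $T$ is nonabelian, then $|T|_r=x$ and $E$ is perfect. If in addition $c=1$, then $E$ is quasisimple with centre $K$.
\end{lem}

\begin{proof}
A minimal normal subgroup of $G/O_{r'}(G)$ has order divisible by $r$ and a cyclic Sylow $r$-subgroup. So it is simple and is the image of $E$. Thus $T$ is simple. The group $\Omega K$ has exactly $c$ subgroups of order $r$, whence $\nu(G)=\nu(T)c$.

Let $Q$ be an $R$-invariant Sylow $s$-subgroup of $K$. By coprime action, $c_s=|Q:C_Q(\Omega)|$, and $\Omega$ fixes only the trivial coset of $C_Q(\Omega)$ in $Q$. Hence $R$ acts semiregularly on the other cosets, and $c_s\equiv1\pmod x$.

If $T$ is nonabelian, then $ER$ has no normal $r$-complement. By Burnside's theorem, some $r'$-element $y$ of $N_{ER}(R)$ acts nontrivially on $R$. Then $R=[R,y]\le(ER)'\le E$. Thus $R\le E'$, and $E$ is perfect. If $c=1$, then all conjugates of $\Omega$ centralize $K$.
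\end{proof}

Suppose that $x$ is large and $T$ is nonabelian. Then one of the following holds:
\begin{itemize}
\item $T=\Alt_k$ with $x=r\le k<2r$, and $\nu(T)=\binom kr(r-2)!$;
\item $T=A_1(r)$ with $x=r$, and $\nu(T)=r+1$;
\item $T$ is of Lie type in characteristic different from $r$.
\end{itemize}
Put $D=r$ if $T$ is alternating, and $D=u^l$ if $T$ is of Lie type with parameters $u$ and $l$. Then $x\le4D$. For $T$ of Lie type we also have $\log|T|\le C\log^2D$. The next lemma says that a prime dividing $c$ must divide it to a very high power.

\begin{lem}\label{mod}
Let $x$ be large and $T$ nonabelian. If a prime $s$ divides $c$, and $T$ is not of Lie type in characteristic $s$, then
\[
\log_s c_s\ge\max\{x^{9/10},\,D^{1/3}\}.
\]
\end{lem}

\begin{proof}
Put $T_0=T$ if $T$ is of Lie type, and $T_0=\Alt_r\le T$ otherwise. The group $T_0$ is generated by $b\le C\log^2D$ subgroups of order $r$. Indeed, two suffice for $\Alt_r$, and $\log_2|T_0|$ always suffice. Lift them to conjugates $\Omega_1,\dots,\Omega_b$ of $\Omega$ in $E$, and let $H$ be the group that these generate. If $\Omega_1$ acts nontrivially in some action of $H$, then the kernel is an $r'$-group. So the image of $H$ has $T_0$ as a quotient.

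The number $c$ is the product of the indices $|U:C_U(\Omega)|$ over the factors $U$ below $K$ in a chief series of $E$. Choose $U$ for which this index is divisible by $s$. We claim that $T_0$ is a section of $GL_d(s)$ for some $d\le2b\log_sc_s$.

If $U$ is abelian, use the action of $H$ on $[U,H]=\sum_i[U,\Omega_i]$. Its dimension is at most $b\log_sc_s$.

Let $U=U_1\times\dots\times U_t$ with nonabelian simple factors. If $\Omega$ normalized every factor, then so would $E$. The perfect group $E$ would then induce inner automorphisms on the $r'$-group $U$, by the Schreier conjecture, and $\Omega$ would centralize $U$. So $\Omega$ has $y\ge1$ orbits of length $r$ on the factors. Then $|U_1|^{y(r-1)}$ divides $c$, and $yr\le2\log_sc_s$. The group $H$ moves at most $byr$ factors, and the permutation module on these proves the claim.

By the theorem of Feit and Tits \cite{FT}, a nonabelian simple section $T_0$ of $GL_d(s)$ either has a nontrivial projective representation of degree at most $d$ in characteristic $s$, or embeds in $Sp_{2k}(2)$ with $2^k\le d$. In the first case $d\ge D/C$, by the lower bounds on degrees in \cite[Proposition~5.3.7 and Theorem~5.3.9]{KL}.

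In the second case, an element of order $x$ acts faithfully on some irreducible submodule of the natural module of $Sp_{2k}(2)$. This submodule is nondegenerate or totally isotropic, so $x\le2^k+1$. If $T_0$ is not of Lie type in characteristic $2$, the same lower bounds give $2k\ge D/C$. If it is, then a prime in $R_{\alpha(T)}(2)$ divides $|Sp_{2k}(2)|$. So $2k\ge\alpha(T)$ and $2^k\ge D^{1/2}$.

In all cases $d\ge\max\{x,D^{1/2}\}/C$, and therefore
\[
\log_sc_s\ge\frac{\max\{x,D^{1/2}\}}{C\log^2D}.
\]
This is at least $D^{1/3}$. It is also at least $x^{9/10}$, as one sees by treating $D\le x^3$ and $D>x^3$ separately.
\end{proof}

In the next two sections $S$ is a large simple group, and we choose an odd prime $r$ for which a Sylow $r$-subgroup of $S$ is cyclic of large order $x$. The group $G$ is any finite group with $|G|_r=x$ and $i_r(G)=i_r(S)$. By Lemmas~\ref{cyc} and~\ref{str},
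\begin{equation}\label{main}
\nu(S)=\nu(T)\,c,\qquad c_s\equiv1\pmod x\ \text{ for all primes }s.
\end{equation}
Item~1 of the Theorem amounts to showing that $c=1$ and that $T$ is $S$ or its twin.

\section{Alternating groups and the groups $A_1(p)$}

\begin{prop}\label{alt}
Let $S=\Alt_n$, and let $r$ be the largest prime not exceeding $n$. Then $T\simeq S$ and $c=1$.
\end{prop}

\begin{proof}
Here $\nu(S)=\binom nr(r-2)!$. A prime power dividing $\binom nr$ is at most $n$, so $\nu(S)_s\le n2^n$ for every prime $s$. If $s$ is a prime with $n/2<s\le r-2$, then $\nu(S)_s=s<r$. By \eqref{main}, $c_s=1$, so $s$ divides $\nu(T)$. The prime number theorem now gives $\nu(T)\ge\exp(n/3)$. Hence $T$ is nonabelian and $T\ne A_1(r)$.

Suppose that $T$ is of Lie type in characteristic $v$. Then $\log D\ge\sqrt n/C$, so $D^{1/3}>\log_2\nu(S)$. By Lemma~\ref{mod}, $c$ is a power of $v$. Lemma~\ref{nu}(b) yields
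\[
n2^n\ge\nu(S)_v=c\,\nu(T)_v\ge\nu(S)^{1/3}\ge\big((r-2)!\big)^{1/3},
\]
which is false for large $n$.

So $T=\Alt_k$ and $c=\binom nr/\binom kr$. Then $c_s\le n$ for all $s$. Lemma~\ref{mod} gives $c=1$, and hence $k=n$.
\end{proof}

The next result is a weak form of a theorem in \cite{Mor}. We include it for completeness.

\begin{prop}\label{L2p}
Let $S=A_1(p)$ with $p$ prime, and let $r=p$. Then either $T\simeq S$ and $c=1$, or $|T|=p$ and $c=p+1$ is a power of $2$.
\end{prop}

\begin{proof}
We have $\nu(T)c=p+1$, while $\nu(T)$ and all $c_s$ are congruent to $1$ modulo $p$. So exactly one of these numbers differs from $1$. If $\nu(T)=1$, we obtain the second alternative. Otherwise $T$ is nonabelian, $c=1$ and $\nu(T)=p+1$. An alternating $T$ has $\nu(T)\ge(p-2)!$. For $T$ of Lie type in characteristic different from $p$, Lemma~\ref{nu}(a) gives $\nu(T)\ge u^{2l}/(Cl)>4u^l+1\ge p+1$. Thus $T=A_1(p)$.
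\end{proof}

\section{Groups of Lie type}

Let $S$ be a large simple group of Lie type over a field of order $q=p^f$, other than $A_1(p)$. Unmarked parameters $l,N,h,m,\alpha,w$ refer to $S$. We call $e=\alpha$ the \emph{principal exponent}. For item~2 of the Theorem we also need two \emph{auxiliary exponents}:
\begin{itemize}
\item[(A)] $e=(n-1)f$, if $S=A_{n-1}(q)$, $n\ge3$, and $f$ is even;
\item[(C)] $e=4f/3$, if $S=C_2(q)$ and $3$ divides $f$.
\end{itemize}
Fix one of these exponents. Then $e\ge3$ and $\alpha/3\le e\le\alpha$, and $p^e$ is large. Choose $r\in R_e(p)$ so that $x=(p^e-1)_r$ is as large as possible. Note that $r\ge5$.

Put $j=e(r,q)$. Then $j=h$, except that $j=n-1$ in case (A). A Sylow $r$-subgroup of $S$ is cyclic of order $x$, and $x$ divides $\Phi_j(q)$. By Lemma~\ref{zs}, $x$ is large. In all cases
\begin{equation}\label{nuS}
\nu(S)=q^NP/w,\qquad P=|\widehat S|_{p'}/\tau .
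\end{equation}
Here $\tau=q^{n-1}-1$ and $w=n-1$ in case (A), and otherwise $\tau$ and $w$ are taken from Table~\ref{T}.

\begin{prop}\label{nonab}
The group $T$ is nonabelian.
\end{prop}

\begin{proof}
Otherwise $\nu(S)=c$. By \eqref{main}, for every set of primes $\sigma$, the $\sigma$-part of $\nu(S)$ is congruent to $1$ modulo $x$.

\textbf{Case 1.} Let $l$ be large, so that $S$ is classical. In the notation of Table~\ref{T}, put $B=n$ for linear and unitary groups, and $B=2n$ otherwise. The interval $(B/2,B]$ contains a number of the form $2^k$ and a number of the form $3\cdot2^k$. Let $b$ be the smaller of the two. Then $B/2<b\le3B/4$, and $4$ divides $b$.

The factor $\Phi_b(q)$ occurs exactly once in $|\widehat S|$. It is not a factor of $\tau$, because $b<j<2b$, or else $S$ is unitary and $4$ does not divide $j$. A prime in $R_b(q)$ equals $b+1$ or exceeds $B$. So it divides no other cyclotomic factor of $|\widehat S|$, and it does not divide $w\in\{B/2,B-2,B-1,B\}$. Thus the $R_b(q)$-part of $\nu(S)$ is
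\[
k_b(q)=\frac{q^{b/2}+1}{(2,q-1)}\quad\text{or}\quad k_b(q)=q^{b/3}-q^{b/6}+1,
\]
according to the form of $b$. If this number is $1$ modulo $r$, then $r$ divides $q(q^{b/2}-1)$. This is impossible, since $j>b$.

\textbf{Case 2.} Let $l$ be bounded. Take $\sigma=R_1(q)$. The $\sigma$-part of $q-1$ is $q-1$ or $(q-1)/2$, and for $i\ge2$ the $\sigma$-part of $\Phi_i(q)$ divides $i$. So the $\sigma$-part of $\nu(S)$ is $\rho(q-1)^\mu$. Here $\mu\ge1$ is the multiplicity of $\Phi_1$ in $P$, and $\rho$ belongs to a fixed finite set of rational numbers.

If the polynomials $\Phi_j(t)$ and $\rho(t-1)^\mu-1$ were coprime in $\mathbb Q[t]$, then $x$ would be bounded. Hence $(\zeta-1)^\mu=\rho^{-1}$ for every primitive $j$th root of unity $\zeta$. Comparing absolute values gives $j\in\{2,3,4,6\}$. For $j=3,4,6$, the number $(\zeta-1)^\mu$ is real only if $\mu$ is divisible by $6,4,3$ respectively. The types that occur, with $\mu$ in parentheses, are
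\[
\begin{array}{ll}
j=3:&A_2\,(2),\ A_3\,(2);\\
j=4:&A_3\,(3),\ A_4\,(3),\ C_2\,(2),\ {}^2B_2\,(1);\\
j=6:&A_5\,(5),\ A_6\,(5),\ {}^2A_2\,(1),\ {}^2D_3\,(2),\ B_3\,(3),\ C_3\,(3),\ D_4\,(4),\ G_2\,(2),\ {}^2G_2\,(1).
\end{array}
\]
There remain $B_3$ and $C_3$ with $j=6$, and $A_1$ and $A_2$ with $j=2$. In these cases $q^N\equiv-1\pmod x$. Since $\nu(S)_p=q^N/w_p\equiv1\pmod x$, the number $x$ divides $w_p+1$. This is a contradiction.
\end{proof}

\begin{prop}\label{char}
The group $T$ is of Lie type in characteristic $p$, and $c=1$.
\end{prop}

\begin{proof}
Suppose first that $T$ is not of Lie type in characteristic $p$.

\textbf{Case 1.} Let $x^{9/10}>Nf$. Since $c_p\le p^{Nf}$, Lemma~\ref{mod} gives $c_p=1$. By Lemma~\ref{nu}(b),
\begin{equation}\label{dom}
\nu(T)_p=\nu(S)_p\ge\nu(S)^{1/2-o(1)}\ge\nu(T)^{1/2-o(1)}.
\end{equation}
This excludes alternating $T$, for which $\nu(T)_p\le2r\cdot2^r$ and $\nu(T)\ge(r-2)!$.

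Let $T=A_1(r)$. Then $q^N/w\le r+1\le4q^l+1$. As $S$ is large, this forces $S=A_1(q)$. Then $r$ divides $q+1$ and $r+1\ge q/2$, so $r$ is $q+1$ or $(q+1)/2$. Thus $q\equiv-2$ or $-3\pmod{r+1}$. But $r+1$ divides $q(q-1)$, so $r+1\le12$, a contradiction.

Hence $T$ is of Lie type over a field of order $u$ and characteristic $v\ne p,r$. By \eqref{dom} and Lemma~\ref{nu}(c), $T=A_1(u)$. Now $\nu(T)_p\le u+1$, so
\[
\nu(S)_v\ge u/2\ge\nu(S)^{1/2-o(1)}.
\]
Lemma~\ref{nu}(c), applied to $S$, gives $S=A_1(q)$. Thus $q(q-1)=c\,u(u\pm1)$ and $q/2\le u+1$. So $c$ is bounded, and $c=1$ by \eqref{main}. As $u\ne q$, the sign is $+$ and $u=q-1$. Then $r$ divides both $u-1=q-2$ and $q+1$, contrary to $r\ge5$.

\textbf{Case 2.} Let $x^{9/10}\le Nf=m\alpha/2$. Then $x\le\alpha^3$, so $\alpha$ is large. Lemma~\ref{zs} gives $x\ge\alpha^{2-o(1)}\log p$, and hence
\[
x^{9/10}\ge x\,\alpha^{-3/10}\ge2\alpha^{8/5}\log p.
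\]
In particular, $l\ge m\ge\alpha^{3/5}$ is large. By \eqref{syl}, for every prime $s\ne p$,
\begin{equation}\label{small}
\log_2|S|_s\le Cl\log q\le C\alpha\log p<x^{9/10}.
\end{equation}

If $T$ is alternating, then $(r-2)!$ divides $|S|$. A prime $s\in\{2,3\}\setminus\{p\}$ then divides $|S|$ at least $r/4$ times, contrary to \eqref{small}.

So $T$ is of Lie type in characteristic $v\ne p$. By \eqref{small} and Lemma~\ref{mod}, $c$ has no prime divisors other than $p$ and $v$. Therefore
\[
\nu(T)\ge\nu(S)_{p'}/|S|_v\ge q^{N-Cl}.
\]
On the other hand, either $\nu(T)=r+1\le5q^l$, or $\nu(T)\le\nu(T)_v^3\le|S|_v^3\le q^{Cl}$ by Lemma~\ref{nu}(b). Both contradict $N\ge l^2/2$.

\smallskip
Thus $T$ is of Lie type in characteristic $p$. Since $r$ divides $|T|$, we have $\alpha(T)\ge e$ and $D\ge p^{e/6}$. Also $\log\nu(S)\le Ce^2\log p$. As $p^e$ is large, $D^{1/3}>\log_2\nu(S)$. By Lemma~\ref{mod}, $c=p^t$ for some $t\ge0$. So $\nu(S)$ and $\nu(T)$ have the same $p'$-part, and Lemma~\ref{nu}(b) gives
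\[
p^t=\nu(S)_p/\nu(T)_p\le C\log^2\nu(S)<p^e.
\]
But $p^t\equiv1\pmod r$, so $e$ divides $t$. Hence $t=0$.
\end{proof}

From now on $T$ is defined over a field of order $u=p^g$, and $\nu(T)=\nu(S)$. We shall use the following observation:
\begin{equation}\label{coprime}
\text{if }e(r,u)=h(T),\text{ then }\alpha(T)/e\text{ is an integer coprime to }h(T).
\end{equation}
Indeed, in this case $h(T)=e/(e,g)$ and $\alpha(T)/e=g/(e,g)$.

\begin{prop}\label{ident}
If $e$ is the principal exponent, then $T$ is $S$ or the twin of $S$.
\end{prop}

\begin{proof}
We know that $\alpha(T)\ge e$. Suppose that $\alpha(T)>e$. The primes in $R_{\alpha(T)}(p)$ do not divide $|S|$, so they do not divide $\nu(T)$. By Lemma~\ref{nu}(e) and \eqref{coprime}, $\alpha(T)=ke$, where $k>1$ is coprime to $h(T)$. Moreover $\beta(T)\le e$. This is trivial if $\beta(T)\le2$, and otherwise it follows from Lemma~\ref{nu}(d). Hence $k\le h(T)/h'(T)$.

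By Table~\ref{T}, this ratio is less than $2$, or equals $2$ with $h(T)$ even, or equals $3$ with $h(T)=6$, or $T$ is a Suzuki group. So $T={}^2B_2(u)$, $p=2$ and $k=3$. Comparing the $2$-parts of $\nu(S)$ and $\nu(T)$ gives $2^{me/2}/w_2=2^{3e/2}/4$. As $w\le e$ and $e$ is large, $m=3$. Thus $S$ has type $A_3$, ${}^2A_5$, ${}^2A_6$, ${}^2D_4$ or $C_3$. In the first four cases $q^2-1$ divides $P$ and $3$ does not divide $w$. In the last case $(q^2-1)^2$ divides $P$ and $w=6$. So $3$ divides $\nu(S)$. This is impossible, since $3$ does not divide $|T|$.

Hence $\alpha(T)=e$ and $e(r,u)=h(T)$, and Lemma~\ref{nu}(d) applies to both groups. We now compare the last three columns of Table~\ref{T}.

First, comparing $p$-parts gives $p^{m(S)e/2}/w(S)_p=p^{m(T)e/2}/w(T)_p$. Both $w(S)$ and $w(T)$ are at most $e$, and $e<p^{e/2}$. So $m(S)=m(T)=m$.

Second, if $m\ge2$, then $\beta(S)=\beta(T)$. Otherwise the larger of the two numbers, say $\beta$, is at least $3$. By Lemma~\ref{nu}(d), a prime in $R_\beta(p)$ divides $\nu(S)=\nu(T)$. But such a prime does not divide the order of the other group. So for $m\ge2$ the groups have the same value of $h/(h-h')=\alpha/(\alpha-\beta)$.

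Third, if $m\le4$, then both ranks are bounded and both fields are large. For each group we then have $\nu=(1+o(1))p^{me}/w$. Hence $w(S)=w(T)$.

For $m=1$, the value of $w$ determines the type. For $m\ge2$, the types sharing both $m$ and $h/(h-h')$ are
\[
\{A_m,{}^2D_{m+1}\},\qquad\{B_m,C_m\},\qquad\{C_2,G_2,{}^3D_4,{}^2F_4\},\qquad\{D_4,F_4,{}^2E_6\}.
\]
In the last two sets $w$ takes the values $4,6,4,12$ and $6,12,9$ respectively. So $S$ and $T$ have the same type, or the types of a pair of twins. Finally, the equality $\alpha(S)=\alpha(T)$ determines the field of $T$.
\end{proof}

Propositions~\ref{alt}, \ref{L2p}, \ref{char} and~\ref{ident}, together with Lemma~\ref{str}, prove item~1 of the Theorem.

\smallskip
\textsl{Remark.} Twins have the same principal exponent, and so the same $r$ and $x$. By \eqref{nuS} they also have the same value of $\nu$. This is clear for $B_n(q)$ and $C_n(q)$. For the other two pairs the common values are
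\[
\frac1n\,q^{n(n-1)}\prod_{i=1}^{n-1}(q^{2i}-1)\qquad\text{and}\qquad\frac14\,q^{12}(q^6-1)^2 .
\]
For example, ${}^3D_4(q)\times Z_{(q^2+1)/(2,q-1)}$ has the same order as $C_2(q^3)$, and the same number of elements of order $r$ for every $r\in R_{12}(q)$. This is the reason for the auxiliary exponents. For a Mersenne prime $p=2^k-1$, the solvable group $(2^k{:}p)\times Z_{(p-1)/2}$ has the same order as $A_1(p)$ and the same number of elements of order $p$.

\section{Groups of the same order}

\begin{proof}[Proof of item~2 of the Theorem]
Now $|G|=|S|$, so $|T|$ divides $|S|$. If $|T|=|S|$, then $G\simeq T$.

\textbf{Case 1.} Suppose that $S$ has no auxiliary exponent. Use the prime from item~1. If $T\not\simeq S$ and $\{S,T\}\ne\{B_n(q),C_n(q)\}$, then $(S,T)$ is $({}^2D_n(q),A_{n-1}(q^2))$ or $({}^3D_4(q),C_2(q^3))$. In these cases $|T|/|S|$ equals
\[
\frac{(q^n-1)(4,q^n+1)}{(q^2-1)(n,q^2-1)}\qquad\text{or}\qquad\frac{q^2+1}{(2,q-1)}.
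\]
Both numbers exceed $1$ for large $S$, a contradiction.

\smallskip
In the other two cases we use the auxiliary exponent. By Proposition~\ref{char}, $T$ has characteristic $p$ and $\nu(T)=\nu(S)$. In particular, $|S|_p/w\le|T|_p\le|S|_p$. Since $w\le\alpha<p^{\alpha/2}$, the equality $\alpha(T)=\alpha(S)$ will imply $m(T)=m(S)$.

\textbf{Case 2.} Let $S=A_{n-1}(q)$ and $e=(n-1)f$. The primes in $R_{nf}(p)$ divide $\nu(S)$, so $\alpha(T)=nf$ and $m(T)=n-1\ge2$. Since $r$ divides $|T|$, we have $\beta(T)\ge e$. Since $|T|$ divides $|S|$, equality holds. By Table~\ref{T}, either $T\simeq S$ or $T={}^2D_n(u)$ with $u^2=q$.

In the latter case $e(r,u)=2n-2$. The centralizer of an element of order $r$ in $\widehat T$ is a torus of order $(u^{n-1}+1)(u-1)$, and $w(T)=2n-2$. Therefore
\[
\frac{\nu(S)}{\nu(T)}=\frac{2(u^n-1)}{(u+1)(u^{n-1}-1)}>1,
\]
a contradiction.

\textbf{Case 3.} Let $S=C_2(q)$ and $e=4f/3$, so that $\nu(S)=q^4(q^2-1)^2/4$. For $s\in R_{2f}(p)$ we have $|T|_s\ge(p^{2f}-1)_s^2$. Hence $\alpha(T)\ge2f$. Equality is impossible, because $\Phi_{h(T)}$ occurs only once in $|\widehat T|$. Since $|T|$ divides $|S|$, it follows that $\alpha(T)=4f$, $m(T)=2$ and $\beta(T)=2f$. Thus $T$ has type $C_2$, $G_2$, ${}^3D_4$ or ${}^2F_4$.

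The primes in $R_{4f}(p)$ do not divide $\nu(T)$. By Lemma~\ref{nu}(e) and \eqref{coprime}, $h(T)$ is coprime to $\alpha(T)/e=3$. Hence $T=C_2(q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{three}]
We have to treat the two exceptions in item~2.

Let $q=p^f$ be odd and $n\ge3$. For each $k=1,\dots,n$, the group $B_n(q)$ has one class of involutions with a $(-1)$-eigenspace of dimension $2k$. The size of this class has $p$-part $q^{k(2n+1-2k)}$. The exponent equals $n$ for $k=n$ and is larger otherwise, so $i_2(B_n(q))_p=q^n$. In $C_n(q)$ the sizes of the classes of involutions have $p$-parts $q^{2k(n-k)}$, with $0<k<n$, and $q^{n(n+1)/2}$. So $q^{n+1}$ divides $i_2(C_n(q))$, and the two counts differ.

Let $S=A_1(p)$ with $p$ a Mersenne prime, and take $r=p$. If $G\not\simeq S$, then $|T|=p$ and $c=p+1=|G|_2$ by Proposition~\ref{L2p}. Then $K=C_K(\Omega)Q$, where $Q$ is an $\Omega$-invariant Sylow $2$-subgroup of $K$, and $|Q|=|G|_2$. As $E$ is generated by the $K$-conjugates of $\Omega$, we have $K=[K,\Omega]\le Q$. So $G$ has a normal Sylow $2$-subgroup, and $i_2(G)\le p<p(p-1)/2=i_2(S)$.
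\end{proof}

\begin{proof}[Proof of Corollary~\ref{related}]
Take $r$ as in item~1. It divides the order of neither the Schur multiplier nor the outer automorphism group of $S$. This is clear for $\Alt_n$ and $A_1(p)$. In the other cases it holds because $r\ge5$, $r>f$, and $r$ does not divide $|Z(\widehat S)|$. Hence $|H|_r=|S|_r$ and $i_r(H)=i_r(S)$. Both numbers are determined by the order type of $H$, so item~1 applies.
\end{proof}

\end{document}
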